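\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand\sA{\mathcal{A}}
\newcommand\sB{\mathcal{B}}
\newcommand\sC{\mathcal{C}}
\newcommand\sG{\mathcal{G}}
\newcommand\sI{\mathcal{I}}
\newcommand\sJ{\mathcal{J}}
\newcommand\sL{\mathcal{L}}
\newcommand\sM{\mathcal{M}}
\newcommand\sN{\mathcal{N}}
\newcommand\sO{\mathcal{O}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fm{\mathfrak{m}}
\newcommand\FF{\mathbb{F}}
\newcommand\GG{\mathbb{G}}
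\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\red{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CM}{CM}

\begin{document}

\title{Macaulayfication of algebraic spaces and stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quasi-excellent noetherian algebraic space, or algebraic stack
with finite stabilizers, becomes Cohen--Macaulay after blow-ups that leave its
Cohen--Macaulay locus unchanged. In positive residue characteristic, unipotent
stabilizers are allowed as well. We also construct Cohen--Macaulay
modifications of rigid analytic fourfolds in positive characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Faltings~\cite{faltings} proposed a weak form of resolution of singularities
in which the new space is only required to be Cohen--Macaulay.
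Kawasaki~\cite{kawasaki} constructed such \emph{Macaulayfications} for a large
class of schemes. \v{C}esnavi\v{c}ius~\cite{cesnavicius} then proved that every
quasi-excellent noetherian scheme has a Macaulayfication that is an isomorphism
over the Cohen--Macaulay locus. Both constructions blow up ideals made from
chosen hypersurfaces. The choices made on an \'etale chart need not descend, so
these theorems leave the problem open for algebraic spaces and
Deligne--Mumford stacks. We solve it for all stacks with finite stabilizers.

\begin{theoremalpha}\label{T:A}
Let $X$ be a quasi-excellent noetherian algebraic stack with finite
stabilizers, for example an algebraic space or a Deligne--Mumford stack. Let
$U\subseteq X$ be its Cohen--Macaulay locus. Then $X$ can be made
Cohen--Macaulay by a sequence of blow-ups whose centers lie over
$X\smallsetminus U$.
\end{theoremalpha}

The stack may be non-reduced and non-separated, and the stabilizers may be wild
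or infinitesimal. In positive characteristic, they need not even be finite.

\begin{theoremalpha}\label{T:B}
The conclusion of Theorem~\ref{T:A} holds for a quasi-excellent noetherian
algebraic stack $X$ as soon as every geometric point of $X\smallsetminus U$
either has finite stabilizer, or has positive characteristic and an affine
stabilizer that does not contain $\GG_m$.
\end{theoremalpha}

In particular, \v{C}esnavi\v{c}ius's theorem holds equivariantly for finite flat
group schemes, and for unipotent groups in characteristic $p$. Both theorems
are special cases of Theorem~\ref{T:main}, which also treats coherent sheaves
and weakens quasi-excellence.

For reduced quasi-excellent stacks over $\QQ$, a Cohen--Macaulay modification
is provided by Temkin's functorial desingularization~\cite{temkin12}, but it
changes all singular points, including the Cohen--Macaulay ones. Achar and
Sage~\cite[\S4]{achar-sage} study canonical \emph{finite} Macaulayfications,
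which exist only in special cases.

Our construction only uses functions on infinitesimal neighborhoods of the
locus to be modified. It therefore applies to some analytic spaces that are
not algebraic.

\begin{theoremalpha}\label{T:C}
Let $X$ be a quasi-compact and separated rigid analytic space over a
non-archimedean field of characteristic $p>0$.
\begin{enumerate}
\item If $X$ has pure dimension and its non-Cohen--Macaulay locus $Z$ has
dimension at most $1$, then $X$ becomes Cohen--Macaulay after two blow-ups with
centers over $Z$.
\item If $X$ is reduced of dimension at most $4$, then there is a
Cohen--Macaulay space $X'$ and a proper surjection $X'\to X$ that is an
isomorphism where $X$ is normal and Cohen--Macaulay.
\end{enumerate}
\end{theoremalpha}

\subsection*{Applications}
Separated Cohen--Macaulay algebraic spaces have Cohen--Macaulay
compactifications (Theorem~\ref{T:compactification}). Proper ones over a number
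field have Cohen--Macaulay integral models, compatible with a given finite group
action (Theorem~\ref{T:models}). Finally, a proper morphism to a
Cohen--Macaulay stack with finite stabilizers can be flatified while keeping
the base Cohen--Macaulay (Theorem~\ref{T:flatification}).

\subsection*{On the proofs}
The local input is Kawasaki's theorem (Theorem~\ref{T:kawasaki}). We take two
further ideas from~\cite{cesnavicius}. One is to work over one point $x$ of $X$
at a time, by a noetherian induction like that of Temkin~\cite{temkin08}. The
other is to let the first hypersurface be a large multiple of the exceptional
divisor over $x$.

For schemes, the remaining hypersurfaces are chosen on a projective scheme over
the complete local ring at $x$. For stacks we proceed as follows.
\begin{enumerate}
\item Kawasaki's center only depends on a flag
$D_1\supseteq D_2\supseteq\dots$ in which each member is locally principal in
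the previous one (Proposition~\ref{P:flag}). Thus we only need equations on
thickenings of the fiber over $x$.
\item On the reduced fiber, we obtain an equation as the norm of a vector fixed
by a unipotent group. A power of it extends to any given thickening
(Lemma~\ref{L:hypersurface}).
\item Formal branches of different dimensions are separated by a finite
subalgebra of an integral closure (Lemma~\ref{L:separate}). This replaces the
non-canonical $(S_2)$-ification of~\cite[\S2]{cesnavicius}.
\end{enumerate}
A completed chart is used to decide how large the subalgebra and the exponents
must be, but all centers are defined on the stack itself. We need neither a
coarse moduli space nor a local quotient presentation.

\subsection*{Remarks}

\subsubsection*{Other stabilizers}
Theorem~\ref{T:B} is false without a hypothesis on the stabilizers, already for
a torus (Example~\ref{E:torus}). We do not decide whether it holds for the
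stabilizer $\GG_m$, or for $\GG_a$ in characteristic zero.

\subsubsection*{Analytic spaces of higher dimension}
Theorem~\ref{T:C} is only a partial solution of the analytic problem. An
analytic space of dimension at least two can have too few divisors for our
method, and we do not treat non-Cohen--Macaulay loci of such dimensions.

\subsubsection*{Normality}
MacBrough~\cite{macbrough} has recently constructed normal Macaulayfications of
schemes. Ours need not be normal.

\section{Macaulayfication of algebraic stacks}

We use algebraic stacks in the sense of~\cite{stacks}. A noetherian stack is
quasi-compact and quasi-separated. A sequence of blow-ups is
\emph{$U$-admissible} if no center meets the preimage of the open substack $U$.
The strict transform of a coherent sheaf under a blow-up is its pull-back modulo
the sections supported on the exceptional divisor. We say that a coherent sheaf
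on $X$ has \emph{full support} if its support is $|X|$. This property passes to
strict transforms and to restrictions to closed substacks.

Following~\cite[\S1]{cesnavicius}, a locally noetherian scheme is
\emph{CM-quasi-excellent} if its local rings have Cohen--Macaulay formal fibers
and every integral closed subscheme has a non-empty Cohen--Macaulay open
subscheme. Quasi-excellent schemes and Cohen--Macaulay schemes have this
property, and it is inherited by schemes locally of finite type. A stack is
CM-quasi-excellent if it has a smooth presentation by such a scheme. For a
coherent sheaf $\sM$ on such a stack, the Cohen--Macaulay locus $\CM(\sM)$ is
open~\cite[IV, 6.11.8]{ega}. It is dense, since modules of finite length are
Cohen--Macaulay.

Let $x$ be a point of a noetherian stack and let $G$ be the stabilizer of a
geometric point above $x$. We say that $x$ has \emph{small stabilizer} if $G$ is
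finite, or if $x$ has positive characteristic and $G$ is affine and does not
contain $\GG_m$. In both cases, the smooth connected group $(G_\red)^0$ is
unipotent~\cite[Cor.~11.5]{borel}.

\begin{theorem}\label{T:main}
Let $X$ be a CM-quasi-excellent noetherian algebraic stack, let $\sM$ be a
coherent $\sO_X$-module with full support and let $U=\CM(\sM)$. Assume that all
points of $X\smallsetminus U$ have small stabilizers. Then the strict transform
of $\sM$ under some $U$-admissible sequence of blow-ups $X'\to X$ is
Cohen--Macaulay.
\end{theorem}

Theorems~\ref{T:A} and~\ref{T:B} are the case $\sM=\sO_X$. By taking direct
sums, one can treat $\sO_X$ and finitely many sheaves with full support at the
same time.

\begin{example}[A torus stabilizer]\label{E:torus}
Let $\Delta$ be the triangulation of the real projective plane with six
vertices. For a field $k$, the Stanley--Reisner ring $k[\Delta]$ is
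Cohen--Macaulay if $k$ has characteristic zero, and is not Cohen--Macaulay at
the origin if $k$ has characteristic two~\cite{reisner}. Give
$A=\ZZ_{(2)}[\Delta]$ its grading by $\ZZ^6$ and let $X=[\Spec A/\GG_m^6]$. We
claim that no sequence of blow-ups with centers in characteristic two makes $X$
Cohen--Macaulay.

The first center is a homogeneous ideal $I$, whose part of degree zero is
generated by some $2^N$. Pass to the chart $A[I/2^N]$, and continue in the same
way with the other centers. We arrive at a finitely generated graded algebra
$A\subseteq A'\subseteq\QQ[\Delta]$ with $A'_0=\ZZ_{(2)}$. Hence
\[
A'=\bigoplus_\chi \ZZ_{(2)}\cdot 2^{-n(\chi)}x^\chi
\]
for some integers $n(\chi)\geq 0$, where $x^\chi$ runs through the non-zero
monomials. The same integers define a finitely generated
$\FF_2[t]_{(t)}$-algebra
\[
B'=\bigoplus_\chi \FF_2[t]_{(t)}\cdot t^{-n(\chi)}x^\chi
\subseteq \FF_2(t)[\Delta],
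\]
and $B'/t\cong A'/2$. If $A'$ were Cohen--Macaulay, then $B'$ would be
Cohen--Macaulay at the maximal ideal $(t,B'_+)$, hence at the prime $B'_+$. But
the latter is the origin of $\FF_2(t)[\Delta]$.
\end{example}

\subsection{Kawasaki flags}
For a non-zero finite module $N$ over a noetherian local ring $(R,\fm)$, put
\[
\fa(N)=\prod_{j<\dim N}\Ann_R H^j_\fm(N).
\]

\begin{theorem}[{\cite[Thm.~4.1]{kawasaki}, see also
\cite[\S3]{cesnavicius}}]\label{T:kawasaki}
Let $R$ be an equidimensional noetherian local ring with a dualizing complex and
let $N$ be a finite $R$-module with full support. Let $r_1,\dots,r_t$ be part of
a system of parameters and put $N_i=N/(r_1,\dots,r_i)N$. Assume that
$r_{i+1}\in\fa(N_i)$ for $0\leq i<t$ and that $N_t$ is Cohen--Macaulay. Then the
strict transform of $N$ under the blow-up of
$\prod_{i=1}^t(r_1,\dots,r_i)$ is Cohen--Macaulay.
\end{theorem}

Kawasaki numbers the parameters in the opposite order. We need a form of his
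theorem in which no parameters are named. Consider the following condition on
a noetherian scheme $Y$:
\begin{equation}\tag{$*$}\label{E:star}
\text{$Y$ has a dualizing complex and equidimensional local rings.}
\end{equation}
Such a scheme is catenary. By Krull's principal ideal theorem, \eqref{E:star}
passes to closed subschemes that are locally principal and nowhere dense. Here
``locally principal'' means that the ideal is locally generated by one element,
possibly a zero-divisor.

\begin{lemma}\label{L:annihilator}
Let $Y$ satisfy~\eqref{E:star} and let $\sM$ be coherent with full support.
There is a coherent ideal $\fa(\sM)$ with stalks $\fa(\sM_y)$. Its zero set is
the complement of $\CM(\sM)$.
\end{lemma}
\begin{proof}
The function $n(y)=\dim\sO_{Y,y}$ increases by one under immediate
specialization. It thus differs from the codimension function of a dualizing
complex $\omega$ by a locally constant function. After shifting $\omega$ on each
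connected component, the two agree. By local duality, $H^{n(y)-j}_{\fm_y}(\sM_y)$
is then the Matlis dual of $\Ext^j(\sM_y,\omega_y)$, so these modules have the
same annihilator. We can take
$\fa(\sM)=\prod_{j\geq1}\Ann\mathcal{E}xt^j(\sM,\omega)$.
\end{proof}

\begin{definition}
Let $Y$ and $\sM$ be as in Lemma~\ref{L:annihilator}. A \emph{Kawasaki flag} for
$\sM$ is a chain of closed subschemes
$Y=D_0\supseteq D_1\supseteq\dots\supseteq D_s=\emptyset$ such that for
$0\leq i<s$:
\begin{enumerate}
\item $D_{i+1}$ is locally principal and nowhere dense in $D_i$, and
\item the ideal of $D_{i+1}$ in $\sO_{D_i}$ is contained in $\fa(\sM|_{D_i})$.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:power}
Suppose that $D'\subseteq D_i$ is locally principal, nowhere dense, and contains
the non-Cohen--Macaulay locus of $\sM|_{D_i}$ as a set. By
Lemma~\ref{L:annihilator}, every sufficiently high power of the ideal of $D'$ in
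$\sO_{D_i}$ defines a subscheme $D_{i+1}$ that satisfies (i) and (ii).
\end{remark}

\begin{proposition}\label{P:flag}
Let $(D_i)$ be a Kawasaki flag for $\sM$ and let $\sI_i\subseteq\sO_Y$ be the
ideal of $D_i$. Then the strict transform of $\sM$ under the blow-up of
$\sI_1\sI_2\cdots\sI_s$ is Cohen--Macaulay.
\end{proposition}
\begin{proof}
We may localize at a point $y\in Y$. Let $R=\sO_{Y,y}$, let $t<s$ be the largest
index with $y\in D_t$ and let $N_i=(\sM|_{D_i})_y$. Since $y\notin D_{t+1}$,
condition (ii) shows that $N_t$ is Cohen--Macaulay. If $t=0$, then the blow-up
is trivial and we are done.

For $i<t$, the ideal $\fa(\sM|_{D_i})_y$ is the image of $\fa(N_i)\subseteq R$
in $\sO_{D_i,y}$. We can therefore lift an equation of $D_{i+1}$ in $D_i$ to an
element $r_{i+1}\in\fa(N_i)$. Then $(\sI_i)_y=(r_1,\dots,r_i)$ for $i\leq t$,
and $(\sI_i)_y=R$ for $i>t$. By (i), the sequence $r_1,\dots,r_t$ is part of a
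system of parameters. Now Theorem~\ref{T:kawasaki} applies.
\end{proof}

\subsection{Locally principal substacks}
This is the only place where the stabilizers play a role. We begin with a
standard use of $p$th powers, see~\cite{keel} and, in mixed
characteristic,~\cite{witaszek}.

\begin{lemma}\label{L:frobenius}
Let $D$ be a noetherian algebraic stack on which the prime $p$ is nilpotent. Let
$b$ be a section of a line bundle $\sL$ on $D_\red$. For some power $q$ of $p$,
the pair $(\sL^{q},b^q)$ extends to $D$. If $\sL$ is the restriction of a line
bundle $\sL'$ on $D$, then $b^q$ extends to a section of $\sL'^{\,q}$.
\end{lemma}
\begin{proof}
Let $\sN$ be the nilradical and choose $e$ with $\sN^{e+1}=0$. Since $p\in\sN$,
a congruence $f\equiv g$ modulo $\sN^i$, with $i\geq1$, implies that
$f^p\equiv g^p$ modulo $\sN^{i+1}$. For $q=p^e$, the $q$th power of a local lift
of a function on $D_\red$ is therefore independent of the lift. We obtain a
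multiplicative map of sheaves $\sO_{D_\red}\to\sO_D$, compatible with all
morphisms between smooth charts. Apply it to the transition functions of $\sL$
and to the local expressions for $b$.
\end{proof}

\begin{lemma}\label{L:hypersurface}
Let $X$ be a noetherian algebraic stack, let $x\in|X|$ have small stabilizer and
let $F$ be the closure of $x$ with its reduced structure. Let $X'\to X$ be a
sequence of blow-ups, let $D\subseteq X'$ be a closed substack that maps into
$|F|$ and let $Z\subseteq|D|$ be closed and nowhere dense. After replacing $X$
with an open neighborhood of $x$, there is a locally principal and nowhere dense
closed substack $D'\subseteq D$ with $Z\subseteq|D'|$.
\end{lemma}
\begin{proof}
Let $\sL$ be a line bundle on $X'$ that is ample relative to $X$ and let
$Y=D_\red$. We may shrink $X$ so that $F$ is a gerbe over an integral affine
scheme $S$~\cite[06RC, 06NH]{stacks} and so that all irreducible components of
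$Y$ and $Z$ dominate $F$. Let $\kappa$ be the function field of $S$ and let
$\sG=F_\kappa$.

\emph{A finite cover of the gerbe.}
Choose a finite extension $\kappa'/\kappa$ such that $\sG_{\kappa'}=BG$. After
enlarging $\kappa'$, there is a subgroup $H\subseteq G$ that becomes the reduced
identity component of $G$ over an algebraic closure. Then $H$ is smooth,
connected and unipotent, and $G/H$ is finite. Thus $BH\to\sG$ is finite, flat
and surjective, and so is its pull-back
\[
\rho\colon [W/H]\to Y_\kappa.
\]
Here $W$ is a projective $\kappa'$-scheme on which $\sL$ is ample and
$H$-linearized. The preimage $Z_W$ of $Z$ is nowhere dense in $W$ since $W\to Y$
is flat. In characteristic zero, $H$ is trivial, $\rho$ is \'etale and $W$ is
reduced.

\emph{A section on $Y$.}
Since $H$ is smooth and connected, it acts on $W_\red$ and preserves each
irreducible component $W_j$. Consider the sections of $\sL^n$ on $W_\red$ that
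vanish on $Z_W$ and on all components other than $W_j$. For $n\gg0$, they form a
non-zero representation of $H$, which has a non-zero fixed vector $b_j$ because
$H$ is unipotent. The sum $\sum_j b_j$ is a section on $[W_\red/H]$ that
vanishes on $Z_W$ but at no generic point. After passing to a power, it extends
to $[W/H]$: in characteristic $p$ this is Lemma~\ref{L:frobenius}, and in
characteristic zero there is nothing to prove.

Take the norm of this section along $\rho$~\cite[II, 6.5]{ega}. It is a section
of a positive power of $\sL$ on $Y_\kappa$, and its zero set is the image of the
previous zero set. This image contains $Z_\kappa$. It contains no generic point,
since all points above a generic point of $Y_\kappa$ are generic. Clearing
denominators, we obtain a section $b$ of a positive power of $\sL$ on $Y$ whose
zero set is nowhere dense and contains $Z$.

\emph{Extension to $D$.}
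It remains to extend a power of $b$ to $D$, since we can then take its zero
locus as $D'$. If $\kappa$ has characteristic $p$, then $p$ is nilpotent on $D$
and Lemma~\ref{L:frobenius} applies.

Suppose that $\kappa$ has characteristic zero. Let $\sN$ be the nilradical of
$\sO_D$ and consider the finitely many non-zero coherent sheaves
$\sN_i=\sN^i/\sN^{i+1}$ on $Y$. The trace of $\rho$ makes
$H^1(Y_\kappa,\sN_i\otimes\sL^m)$ a direct summand of the corresponding group on
$W$. By Serre vanishing, it is zero for all $i$ when $m\gg0$. Replace $b$ with a
power that is a section of $\sL^m$ for such an $m$. The obstruction to lifting a
section from $\sO_D/\sN^i$ to $\sO_D/\sN^{i+1}$ lies in
$H^1(Y,\sN_i\otimes\sL^m)$. By flat base change, it vanishes over a non-empty
open subscheme of $S$. After shrinking $X$ finitely many times, $b$ thus extends
to $D$.
\end{proof}

\subsection{Completed charts}\label{SS:chart}
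Let $X$ be a CM-quasi-excellent noetherian stack and let $F$ be the closure of a
point $x$. Choose a smooth morphism $\Spec R\to X$ whose image contains $x$,
with $R$ CM-quasi-excellent. Let $u$ be a generic point of the preimage of $F$;
it lies over $x$. Let $A$ be the completion of the local ring $R_u$. Then
$\Spec A\to X$ factors through every open neighborhood of $x$, and the preimage
of $F$ is the closed point.

For a sequence of blow-ups $X'\to X$, we write $X'_A=X'\times_X\Spec A$. This is
a projective $A$-scheme, so it has a dualizing complex. The morphism
$X'_A\to X'$ has the following properties.
\begin{enumerate}
\item It is flat. Hence pull-back commutes with blow-ups and strict transforms
and preserves nowhere dense closed subsets.
\item Its image contains every point above $x$.
\item For $\sM$ coherent on $X'$, the locus $\CM(\sM_A)$ is the preimage of
$\CM(\sM)$.
\end{enumerate}
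For (iii), note that $X'_R\to X'$ is smooth and that the fibers of
$X'_A\to X'_R$ are obtained from formal fibers of $R_u$ by finitely generated
field extensions. They are thus Cohen--Macaulay, and~\cite[IV, 6.3.3]{ega}
applies.

\begin{lemma}\label{L:separate}
Suppose that the preimage of $F$ in $X'$ is the support of an effective Cartier
divisor $E$ and that $X'_A\smallsetminus E_A$ has equidimensional local rings.
Then there is a blow-up $X''\to X'$, with center supported in $E$, such that
$X''_A$ satisfies~\eqref{E:star}.
\end{lemma}
\begin{proof}
Let $Y=X'_A$ and $Y^\circ=Y\smallsetminus E_A$. We write $j$ for the inclusion
of the complement of $E$ and for its base changes. The dualizing complex gives a
dimension function $\delta$ on $Y$: an irreducible component with generic point
$\eta$ has local dimension $\delta(\eta)-\delta(y)$ at each of its points $y$. By
assumption, two components that meet in $Y^\circ$ have the same value of
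$\delta(\eta)$. Grouping the components by this value gives a decomposition
$Y^\circ=\coprod_d Y_d^\circ$. Let $Y_d$ be the schematic closure of $Y_d^\circ$
in $Y$. Then $\sC=\prod_d\sO_{Y_d}$ is a finite $\sO_Y$-subalgebra of
$j_*\sO_{Y^\circ}$.

The morphism $Y\to X'_{R_u}$ is faithfully flat and is an isomorphism on all
infinitesimal neighborhoods of $E$. The submodule
$\sC/\sO_Y\subseteq j_*\sO_{Y^\circ}/\sO_Y$ lives on such a neighborhood. Hence
$\sC$ is the pull-back of a coherent submodule $\sC_u\subseteq j_*\sO$ on
$X'_{R_u}$, which is a subalgebra by faithful flatness.

Let $\sB$ be the integral closure of $\sO_{X'}$ in
$j_*\sO_{X'\smallsetminus E}$. Integral closure commutes with smooth base
change~\cite[03GV]{stacks} and with localization. So $\sB$ is a well-defined
quasi-coherent algebra on $X'$, and its pull-back to $X'_{R_u}$ contains
$\sC_u$. It is the union of its coherent submodules~\cite[Prop.~15.4]{lmb}, hence
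of its finite subalgebras. Choose a finite subalgebra $\sB_0$ whose pull-back
contains $\sC_u$ and put $X''=\Spec_{X'}\sB_0$.

The finite morphism $X''_A\to Y$ factors through $\coprod_dY_d$, and $Y^\circ$
is a dense open subscheme of $X''_A$. The pull-back of $\delta$ is a dimension
function on $X''_A$ that takes the value $d$ at every generic point of the open
and closed preimage of $Y_d$. Thus $X''_A$ has equidimensional local rings.

Finally, $\sI=\sB_0(-NE)$ is an ideal of $\sO_{X'}$ for $N\gg0$, and
$\sI^n=\sB_0(-nNE)$ for $n\geq1$. It follows that $X''$ is the blow-up of $\sI$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Consider the open substacks $V\supseteq U$ for which some $U$-admissible sequence
of blow-ups $X'\to X$ makes the strict transform $\sM'$ of $\sM$
Cohen--Macaulay over $V$. Since $X$ is noetherian, we can choose $V$ and $X'$
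with $V$ maximal. Suppose that $V\neq X$. Let $x$ be a generic point of
$X\smallsetminus V$ and let $F$ be its closure.

It is enough to find further blow-ups, with centers over $F$, after which the
strict transform is Cohen--Macaulay at every point above $x$. Indeed, the image
in $X$ of its non-Cohen--Macaulay locus is then a closed subset that avoids $V$
and $x$, contradicting maximality.

For this purpose we may at any time replace $X$ with an open neighborhood of
$x$. The reason is that a sequence of blow-ups over such a neighborhood extends
by taking the schematic closure of each center, and these closures still lie
over $F$. In particular, we may assume that $X\smallsetminus V=F$. Fix a
completed chart $\Spec A\to X$ as in Section~\ref{SS:chart}.

First blow up the preimage of $F$. It becomes the support of an effective
Cartier divisor $E$, and this remains true under further blow-ups. Outside
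$E_A$, the sheaf $\sM'_A$ is Cohen--Macaulay with full support, so the local
rings there are equidimensional. After the blow-up of Lemma~\ref{L:separate}, we
may therefore assume that $X'_A$ satisfies~\eqref{E:star}.

We now construct closed substacks
\[
X'=D_0\supseteq D_1\supseteq D_2\supseteq\dots,\qquad |D_1|=|E|,
\]
whose pull-backs to $X'_A$ form a Kawasaki flag for $\sM'_A$. Given $D_i$, let
$Z_i\subseteq|D_i|$ be the non-Cohen--Macaulay locus of $\sM'|_{D_i}$. It is
closed and nowhere dense in $D_i$. There is a locally principal and nowhere
dense closed substack $D'\subseteq D_i$ that contains $Z_i$. For $i=0$ we take
$D'=E$, and for $i\geq1$ we shrink $X$ and apply Lemma~\ref{L:hypersurface}. By
properties (i) and (iii) of the completed chart, $D'_A\subseteq(D_i)_A$
satisfies the hypotheses of Remark~\ref{R:power}. We let $D_{i+1}$ be defined by
a power of the ideal of $D'$ in $\sO_{D_i}$, with exponent as in that remark.

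The dimension of $(D_i)_A$ drops at each step, so $(D_s)_A=\emptyset$ for some
$s$. Blow up the product of the ideals of $D_1,\dots,D_s$ in $\sO_{X'}$. This
center lies over $F$. By Proposition~\ref{P:flag}, the strict transform of
$\sM'$ is Cohen--Macaulay after pull-back to $A$. By properties (ii) and (iii)
of the completed chart, it is Cohen--Macaulay at every point above $x$.
\end{proof}

\section{Macaulayfication of rigid analytic spaces}

Here we prove Theorem~\ref{T:C}. We refer to~\cite{conrad99} for irreducible
components and normalization and to~\cite{conrad06} for blow-ups and relative
ampleness. Affinoid algebras are excellent and have dualizing complexes. A
scheme of finite type over an affinoid algebra has the same completed local
rings at closed points as its analytification. The non-Cohen--Macaulay locus is
thus a closed analytic subset, which can be computed on these schemes.

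For part (ii), replace $X$ with a connected component of its normalization. A
normal space is Cohen--Macaulay in codimension two, so the non-Cohen--Macaulay
locus now has dimension at most one. It therefore suffices to prove part (i).

Give $Z$ its reduced structure. Every irreducible component of $Z$ is a point,
an affinoid curve or a projective curve~\cite[Th\'eor\`eme~2]{fresnel-matignon}.
On each projective curve, choose a point at which $Z$ is regular, and let $\sA$
be the line bundle on $Z$ associated with the sum of these points. Let
$\pi\colon X'\to X$ be the blow-up of $Z$, let $E$ be the exceptional divisor
and let $\sL=\sO(-E)$.

We first prove the analogue of Lemma~\ref{L:hypersurface}. Let $D\subseteq X'$
be a closed subspace supported in $E$ and let $Z'\subseteq D$ be a nowhere dense
analytic subset. For an irreducible component $W_j$ of $D_\red$, let
$\sJ_j\subseteq\sO_{D_\red}$ be the ideal of the union of $Z'$ and the other
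components. This is a non-zero coherent $\sO_{W_j}$-module. Hence, for $n\gg0$,
the direct image $\pi_*(\sJ_j\otimes\sL^n)$ is a non-zero coherent sheaf on an
irreducible component of $Z$. Its twist by $\sA^m$ has a non-zero global section
$b_j$ for $m\gg0$. We can use the same $n$ and $m$ for all $j$. Then
$b=\sum_jb_j$ is a section of $\sL^n\otimes\pi^*\sA^m$ on $D_\red$ whose zero set
is nowhere dense and contains $Z'$. The multiplicative lifting in the proof of
Lemma~\ref{L:frobenius} works equally on admissible affinoid covers. It extends
a power of this line bundle, together with the corresponding power of $b$, to
$D$. So $Z'$ is contained in a locally principal and nowhere dense closed
subspace of $D$.

Fix a finite admissible cover of $X'$ by affinoids $\Sp R_\alpha$. Since $X'$
has pure dimension, each $\Spec R_\alpha$ satisfies~\eqref{E:star}. Starting
with a multiple of $E$, construct closed subspaces
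$X'=D_0\supseteq D_1\supseteq\dots\supseteq D_s=\emptyset$ as in the proof of
Theorem~\ref{T:main}. At each step, take the exponent in Remark~\ref{R:power}
large enough for all $\alpha$. This gives a Kawasaki flag for the structure
sheaf of every $\Spec R_\alpha$. Blow up the product of the ideals of
$D_1,\dots,D_s$. Over $\Sp R_\alpha$, the result is the analytification of the
corresponding blow-up of $\Spec R_\alpha$, which is Cohen--Macaulay by
Proposition~\ref{P:flag}. This proves Theorem~\ref{T:C}. \qed

\section{Applications of Macaulayfication}

\subsection{Compactifications and integral models}
For schemes and without a group action, the next two results are due to
\v{C}esnavi\v{c}ius~\cite[\S1]{cesnavicius}.

\begin{theorem}\label{T:compactification}
Let $S$ be a CM-quasi-excellent noetherian algebraic space and let $X$ be a
Cohen--Macaulay algebraic space, separated and of finite type over $S$. Then $X$
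is the complement of an effective Cartier divisor in a Cohen--Macaulay algebraic
space that is proper over $S$.
\end{theorem}
\begin{proof}
By Nagata compactification~\cite{clo}, $X$ is open in a proper algebraic space
over $S$. Blow up the complement and apply Theorem~\ref{T:main} to the structure
sheaf. This does not change $X$, and effective Cartier divisors pull back to
effective Cartier divisors under blow-ups.
\end{proof}

\begin{theorem}\label{T:models}
Let $R$ be a Dedekind domain with fraction field $K$. Let $X$ be a proper
Cohen--Macaulay algebraic space over $K$ with a $K$-linear action of a finite
group $G$. Then $X$ has a proper, flat and Cohen--Macaulay model over $R$ to
which the action extends.
\end{theorem}
\begin{proof}
By spreading out and~\cite{clo}, there is a proper model $X_0$. Let $X_1$ be the
schematic closure of $X$ under the embedding $x\mapsto(gx)_{g\in G}$ into the
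product over $R$ of copies of $X_0$. This is a proper flat model on which $G$
acts by permuting the factors. Apply Theorem~\ref{T:main} to the structure sheaf
of $[X_1/G]$ and pull the blow-ups back to $X_1$. They do not change the generic
fiber. They also preserve torsion-freeness over $R$, and hence flatness.
\end{proof}

\subsection{Flatification over a Cohen--Macaulay base}

\begin{theorem}\label{T:flatification}
Let $S$ be a noetherian Cohen--Macaulay algebraic stack and let $f\colon X\to S$
be a proper morphism that is flat over an open substack $U$. Assume that all
points of $S\smallsetminus U$ have small stabilizers. Then there is a
$U$-admissible sequence of blow-ups $S'\to S$ for which $S'$ is Cohen--Macaulay
and the strict transform of $f$ is flat.
\end{theorem}
\begin{proof}
By Rydh's flatification theorem for proper morphisms to noetherian
stacks~\cite[Thm.~1.1]{rydh}, some $U$-admissible sequence of blow-ups
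$S_1\to S$ makes the strict transform of $f$ flat. The stack $S_1$ is
CM-quasi-excellent, being of finite type over a Cohen--Macaulay stack. It is
Cohen--Macaulay over $U$. Its other points have small stabilizers, since these
are closed subgroups of the stabilizers of their images in $S$. Apply
Theorem~\ref{T:main} to $\sO_{S_1}$. The strict transform of a flat morphism is
its base change, so flatness is preserved.
\end{proof}

\end{document}
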